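\documentclass[preprint,amsmath,amssymb,aps,pre]{revtex4}

\begin{document}

\title{Invariance and frame dependence of the escape time dimension in relativistic transient chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study whether the fractal dimension of the escape time function of a relativistic particle depends on the reference frame. It has been argued that it does not. We show that this is false in general, and we prove two forms of invariance that do hold. In three spatial dimensions, we construct smooth static potentials with exponential decay for which the dimension is zero in proper time and arbitrarily close to one in the rest frame. With a magnetic field, even two inertial frames can disagree. For planar scattering with a hyperbolic saddle, on the other hand, the dimension is the same for every smooth clock and every clock resolution. In this case we determine the fraction of uncertain initial conditions up to constant factors, jointly in the size of the perturbation and in the resolution. Finally, with no hypothesis on the dynamics, almost all inertial frames measure the same dimension, and the velocities of the exceptional frames lie in a proper affine subspace.
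\end{abstract}

\maketitle

\section{Introduction} \label{sec:1}

Transient chaos is the irregular motion that a trajectory displays before it leaves the region where a nonlinear interaction acts. It is common in open Hamiltonian systems, and it appears in celestial mechanics, chemical reactions and advection in open flows \cite{lai,seoane}. It is organized by the chaotic saddle, an invariant set whose stable manifold produces the singularities of the scattering functions. The resulting loss of predictability is usually measured with the uncertainty algorithm \cite{grebogi,lau}. One perturbs each initial condition by a small amount $\epsilon$ and counts how often the outcome changes. If the fraction of such cases scales as $\epsilon^{1-d}$, then $d$ is called the fractal dimension of the scattering function. When the outcome is the final basin, $d$ has been proved to equal the dimension of the basin boundary in classes of low-dimensional hyperbolic systems \cite{pelikan,nusse}. A direct calculation for a piecewise linear map with escape is given in \cite{claus}.

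In relativistic systems one must also ask whether an indicator of chaos depends on the observer. The signs of the Lyapunov exponents do not, under suitable conditions on the transformation \cite{motter2003,motter2009}. The generalized dimensions $D_q$ of invariant measures are preserved by regular changes of time for $q\neq1$, although the information dimension need not be \cite{mottergelfert,gelfert}. These results do not cover the escape time function, whose values themselves change with the clock.

That function was studied by Fern\'andez, L\'opez, Seoane and Sanju\'an in the relativistic H\'enon-Heiles system \cite{fernandez2020}. They used a Cantor-like model and simulations to conclude that its dimension is a relativistic invariant, so that transient chaos would be equally predictable in all frames. They also expected the dimensions obtained from the exits, the inertial time and the proper time to coincide for perfect clocks. Decay laws in both times were later analyzed in \cite{fernandez2021}. However, the argument in \cite{fernandez2020} follows the whole ensemble with the clock of one long-lived particle, which only relabels the time axis. The escape proper time is read on a different clock for each initial condition, and two such clocks can drift apart. To our knowledge, the invariance has been neither proved nor refuted.

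In this paper we prove it for planar hyperbolic scattering and refute it in general. All the results are analytical. The model and the definition of the dimension are given in Sec.~\ref{sec:2}. In Sec.~\ref{sec:3} we show that almost all inertial frames agree, whatever the dynamics. In Sec.~\ref{sec:4} we obtain a two-sided scaling law in the planar hyperbolic case, which implies that all clocks agree there, even at finite resolution. In Sec.~\ref{sec:5} we construct three-dimensional systems in which the dimension depends on the frame by almost the largest possible amount. The scope of these results is discussed in Sec.~\ref{sec:6}.

\section{Model description} \label{sec:2}

We consider a particle of unit mass and charge in $n=2$ or $n=3$ spatial dimensions. It moves in a static potential $V$ and a static magnetic field $\mathbf B$, both smooth, according to
\begin{equation}
\frac{d\mathbf x}{dt}=\frac{\mathbf p}{\gamma},\qquad
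\frac{d\mathbf p}{dt}=-\nabla V+\frac{\mathbf p\times\mathbf B}{\gamma},\qquad
\gamma=\sqrt{1+|\mathbf p|^2/c^2}.
\label{eq:motion}
\end{equation}
The energy $E=c^2\gamma+V$ is conserved. The model of \cite{fernandez2020} has $n=2$, $\mathbf B=0$ and the H\'enon-Heiles potential
\begin{equation}
V_{\rm HH}(x,y)=\tfrac12(x^2+y^2)+x^2y-\tfrac13y^3 .
\end{equation}

The proper time obeys $d\tau=dt/\gamma$. On an energy shell, $\gamma=(E-V)/c^2$ is a function of the position. If we define $U=c^2(1-\gamma^2)/2$, then $\nabla U=\gamma\nabla V$, and Eq.~\eqref{eq:motion} becomes
\begin{equation}
\frac{d^2\mathbf x}{d\tau^2}=-\nabla U+\frac{d\mathbf x}{d\tau}\times\mathbf B,\qquad
\frac12\left|\frac{d\mathbf x}{d\tau}\right|^2+U=0 .
\label{eq:newton}
\end{equation}
This is the classical reduction of relativistic motion to a Newtonian problem at fixed energy. Conversely, any smooth $U$ is obtained on the accessible region $U\le0$ from the potential $V=E-c^2\sqrt{1-2U/c^2}$.

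Particles of energy $E$ are launched from a fixed point in the interior of a bounded scattering region. For $n=2$ the launching parameter is an angle $\theta$. For $n=3$ the parameters are the azimuth $\phi$ and the vertical momentum $a$, so that their uniform distribution is isotropic. The escape time $t_e$ is the first time at which the particle reaches the boundary of the region, and $\mathbf x_e$ is its displacement at that time. The exits are the connected components of the accessible part of the boundary.

By a \emph{clock} we mean a smooth positive function $r$ of the state $X=(\mathbf x,\mathbf p)$. The escape time that it measures is
\begin{equation}
T=\int_0^{t_e}r(X(t))\,dt .
\label{eq:clock}
\end{equation}
The choice $r=1$ gives $t_e$, and $r=1/\gamma$ gives the escape proper time $\tau_e$. An inertial frame with velocity $\mathbf v$ and Lorentz factor $\Gamma$ has $r=\Gamma(1-\mathbf v\cdot\dot{\mathbf x}/c^2)$, and it measures
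\begin{equation}
t_{\mathbf v}=\Gamma\left(t_e-\mathbf v\cdot\mathbf x_e/c^2\right).
\label{eq:boost}
\end{equation}

Let $F$ be a real scattering function and $\delta>0$ a resolution. An initial condition is \emph{uncertain} if increasing one of the launching parameters by $\epsilon$ changes $F$ by more than $\delta$, or if one of the two particles compared never escapes. We denote by $f_F(\epsilon,\delta)$ the fraction of uncertain initial conditions. For $n=2$ this is the criterion of \cite{fernandez2020}, where $\delta=3h/2$ and $h$ is the integration step. The dimension of $F$ is
\begin{equation}
d(F)=\max\left\{0,\ \lim_{\delta\to0}\,\limsup_{\epsilon\to0}\left(1-\frac{\ln f_F(\epsilon,\delta)}{\ln\epsilon}\right)\right\}.
\label{eq:dim}
\end{equation}
The limit in $\delta$ exists by monotonicity, and $0\le d(F)\le1$. We write $d_t$, $d_\tau$ and $d_{\mathbf v}$ for the dimensions of $t_e$, $\tau_e$ and $t_{\mathbf v}$. The fraction $f_e(\epsilon)$ and the dimension $d_e$ are defined in the same way, with a change of exit as the criterion.

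Throughout the paper, $C$ is a positive constant that may change from line to line. The notation $A\asymp B$ means $B/C\le A\le CB$, and $|\cdot|$ applied to a set is its Lebesgue measure.

\section{Escape times in different inertial frames} \label{sec:3}

We first ask how much invariance follows from the Lorentz transformation alone. Let $d_*$ be the largest of the dimensions of $t_e$ and of the $n$ components of $\mathbf x_e$. We show the following.

\emph{For any fields and any scattering region, $d_{\mathbf v}\le d_*$ in every inertial frame. Equality holds for all $\mathbf v$ outside a proper affine subspace, possibly empty. Moreover, $d_{\mathbf v}$ takes at most $n+1$ different values.}

If $F$ and $G$ both change by at most $\delta/2$, their sum changes by at most $\delta$. Hence $f_{F+G}(\epsilon,\delta)\le f_F(\epsilon,\delta/2)+f_G(\epsilon,\delta/2)$. Multiplying a function by a nonzero constant only rescales $\delta$. Therefore, for all real $\alpha$ and $\beta$,
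\begin{equation}
d(\alpha F+\beta G)\le\max\{d(F),d(G)\}.
\label{eq:ultra}
\end{equation}
The dimension thus behaves like a characteristic exponent, and we can use the argument by which Lyapunov bounded the number of such exponents \cite{barreira}.

Equations~\eqref{eq:boost} and \eqref{eq:ultra} give $d_{\mathbf v}\le d_*$. Since $t_{\mathbf v}/\Gamma$ depends affinely on $\mathbf v$, Eq.~\eqref{eq:ultra} also shows that each set $\{\mathbf v:d_{\mathbf v}\le s\}$ is the intersection of the ball $|\mathbf v|<c$ with an affine subspace. These subspaces are nested, and their dimension increases every time that $s$ reaches a value taken by $d_{\mathbf v}$. So there are at most $n+1$ values. Finally, the escape times of $n+1$ frames with affinely independent velocities have $t_e$ and all the components of $\mathbf x_e$ among their linear combinations. By Eq.~\eqref{eq:ultra}, one of these frames measures $d_*$. The subspace on which $d_{\mathbf v}<d_*$ is therefore proper, which completes the proof.

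The number $d_*$ is a true Lorentz invariant, because it is the maximum over all inertial frames. It can be found by comparing any $n+1$ frames with affinely independent velocities. This argument does not exclude exceptional frames, and it says nothing about the proper time. Both questions depend on the dynamics.

\section{Invariant fractal dimension in planar hyperbolic scattering} \label{sec:4}

Let $n=2$, so that the energy shell is three-dimensional. We denote by $K$ the set of states whose whole orbit stays in the scattering region. We denote by $S$ the set of launching angles that never escape, which we assume to be nonempty, and by $S_\rho$ its $\rho$-neighborhood in the circle. The hyperbolic regime is described by three hypotheses.

(H1) The region is given by $g(\mathbf x)\le0$ with $g$ smooth, and $\ddot g>0$ whenever $g=\dot g=0$. In other words, no orbit grazes the boundary from inside.

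(H2) The set $K$ is uniformly hyperbolic, has no equilibria, and contains no arc of an unstable manifold. The last condition says that $K$ is a saddle.

(H3) The circle of initial conditions crosses the stable manifold of $K$ transversally.

For the H\'enon-Heiles potential, (H1) holds for any disk centered at the origin whose squared radius exceeds $6(E-c^2)$. Indeed, $\mathbf x\cdot\nabla V_{\rm HH}=3V_{\rm HH}-|\mathbf x|^2/2$ is negative at the accessible points of its boundary. At these points $d^2|\mathbf x|^2/d\tau^2=2|\mathbf p|^2-2\gamma\,\mathbf x\cdot\nabla V_{\rm HH}>0$.

The result of this section is the following.

\emph{Assume (H1)--(H3). For every clock there are constants $C$ and $\delta_0>0$ such that}
\begin{equation}
\frac1C\,|S_{\epsilon/\delta}|\le f_T(\epsilon,\delta)\le C\,|S_{\epsilon/\delta}|
\qquad\text{for }\delta\le\delta_0,\quad \epsilon\le\delta/C .
\label{eq:law}
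\end{equation}
\emph{For each fixed $\delta>0$, however large, $f_T(\epsilon,\delta)\asymp|S_\epsilon|$ as $\epsilon\to0$, with constants that depend on $\delta$. If every unstable arc centered at a point of $K$ contains points that leave through two different exits, then also $f_e(\epsilon)\asymp|S_\epsilon|$.}

We start with the estimates that hyperbolicity provides. Let $X(\theta,t)$ be the state at time $t$, and let $u(\theta,t)=|\partial_\theta X(\theta,t)|$ be the stretching factor. A small neighborhood of $K$ carries an invariant field of unstable cones \cite{katokhasselblatt}. By compactness, an orbit lies in this neighborhood during its whole stay in the region, apart from an initial and a final stage of bounded duration. By (H3) and the compactness of $S$, the vector $\partial_\theta X$ enters the cones in a bounded time for all long-lived orbits. Thus there are rates $0<\lambda\le\lambda'$ such that
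\begin{equation}
\frac1C\,e^{\lambda(t-s)}\le\frac{u(\theta,t)}{u(\theta,s)}\le C\,e^{\lambda'(t-s)},\qquad 0\le s\le t\le t_e(\theta).
\label{eq:growth}
\end{equation}
Because there is only one unstable direction, the linearized flow from time $s$ to time $t$ amplifies no vector by more than $Cu(\theta,t)/u(\theta,s)$. The vector $\partial_\theta^2X$ obeys the linearized equation with a source of size at most $Cu^2$. Variation of constants and Eq.~\eqref{eq:growth} then give
\begin{equation}
|\partial_\theta^2X(\theta,t)|\le Cu(\theta,t)\left(1+\int_0^tu(\theta,s)\,ds\right)\le Cu(\theta,t)^2 .
\end{equation}
In particular, $|\partial_\theta(1/u)|\le C$. Suppose now that the orbit of $\theta_0$ is still near $K$ at time $t$, and that $\rho\,u(\theta_0,t)\le\eta$ for a small constant $\eta$. Integrating in $\theta$, we obtain the bounded distortion estimates
\begin{equation}
\begin{aligned}
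|X(\theta,s)-X(\theta_0,s)|&\le C\rho\,u(\theta_0,s),\\
|\partial_\theta X(\theta,s)-\partial_\theta X(\theta_0,s)|&\le C\rho\,u(\theta_0,s)^2,
\end{aligned}
\label{eq:distortion}
\end{equation}
for $|\theta-\theta_0|\le\rho$ and $s\le t$. The first inequality keeps all these orbits close to that of $\theta_0$, so the estimates used along the integration remain valid by continuity.

We can now prove the upper bound. By (H1) and compactness, $\dot g$ is bounded below by a positive constant at the escape points. Differentiating the equation $g=0$ gives $|t_e'|\le Cu(\theta,t_e)$. Differentiating Eq.~\eqref{eq:clock} and using Eq.~\eqref{eq:growth}, we find
\begin{equation}
|T'(\theta)|\le Cu(\theta,t_e(\theta)).
\label{eq:derivative}
\end{equation}
Consider a long-lived orbit at a time $t=t_e-t_1$. We choose the constant $t_1$ so large that the distance from $X(\theta,t)$ to $K$ is much smaller than $\eta$. By Eq.~\eqref{eq:distortion}, the angles within $\eta/u(\theta,t)$ of $\theta$ are mapped at time $t$ to an almost straight arc of length about $2\eta$, tangent to the unstable cones. This arc crosses the local stable manifold of a nearby orbit of $K$, and the crossing point corresponds to an angle in $S$. Hence ${\rm dist}(\theta,S)\le C/u(\theta,t_e)$. The same inequality is trivial when $t_e$ is bounded. Together with Eq.~\eqref{eq:derivative}, it yields
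\begin{equation}
|T'(\theta)|\le\frac{C_0}{{\rm dist}(\theta,S)} .
\end{equation}
An angle farther than $\epsilon+C_0\epsilon/\delta$ from $S$ is therefore not uncertain. Each gap of $S$ of length $\ell$ contributes $\min\{\ell,2\rho\}$ to $|S_\rho|$, so that $|S_{k\rho}|\le k|S_\rho|$ for $k\ge1$. This proves the upper bound in Eq.~\eqref{eq:law}. The upper bound for larger $\delta$ follows by monotonicity.

For the lower bound, we take $\theta_0\in S$, a small $\rho$, and the interval $I=[\theta_0-\rho,\theta_0+\rho]$. Let $t_\rho$ be the first time at which $u(\theta_0,t)=\eta/\rho$. By Eqs.~\eqref{eq:growth} and \eqref{eq:distortion}, all the orbits from $I$ stay in the region until $t_\rho$. At that time $u\asymp1/\rho$ on $I$, and the readings of their clocks differ by a bounded amount. Thus
\begin{equation}
T(\theta)=T_0+O(1)+\int_{t_\rho}^{t_e(\theta)}r\,dt,\qquad\theta\in I,
\label{eq:split}
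\end{equation}
where $T_0$ does not depend on $\theta$.

We claim that some $\theta_1\in I$ escapes before $t_\rho+t_*$, with $t_*$ independent of $\theta_0$ and of the small number $\rho$. Otherwise, there would be a sequence of arcs $X(I,t_\rho)$, with $\rho\to0$, that remain in the region for longer and longer times. By Eq.~\eqref{eq:distortion}, a subsequence converges to an arc of positive length. The points of this arc never leave the region in either direction of time, and by Eq.~\eqref{eq:growth} the arc contracts exponentially in the past. It is then an unstable arc contained in $K$, contrary to (H2).

We now truncate the escape time by setting $G=\min\{T,T(\theta_1)+2\}$ on $I$, with $T=\infty$ on $S$. This function is continuous. Where $T<T(\theta_1)+2$, Eq.~\eqref{eq:split} gives $t_e\le t_\rho+C$, and so Eq.~\eqref{eq:derivative} gives $|T'|\le C_1/\rho$ for a uniform constant $C_1\ge1$. Hence $G$ has Lipschitz constant $C_1/\rho$, while $G(\theta_0)-G(\theta_1)=2$. Let $\alpha<\beta$ be the two angles $\theta_0$ and $\theta_1$ in increasing order. For $\epsilon\le\rho/C_1$ we have
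\begin{equation}
\int_\alpha^{\beta-\epsilon}|G(\theta+\epsilon)-G(\theta)|\,d\theta
\ge\left|\int_{\beta-\epsilon}^{\beta}G\,d\theta-\int_\alpha^{\alpha+\epsilon}G\,d\theta\right|
\ge\epsilon\left(2-\frac{C_1\epsilon}{\rho}\right)\ge\epsilon .
\end{equation}
The integrand on the left is at most $\delta$ at the angles that are not uncertain, and it is at most $C_1\epsilon/\rho$ everywhere. If $m_I$ is the measure of the uncertain angles in $I$, it follows that
\begin{equation}
\epsilon\le\delta\rho+C_1m_I\,\epsilon/\rho .
\end{equation}
We choose $\rho=\epsilon/(2\delta)$, which is allowed when $\delta\le\delta_0=1/(2C_1)$, and obtain $m_I\ge\rho/(2C_1)$. Finally, we take a maximal subset of $S$ whose points are at least $3\rho$ apart. If it has $N$ points, the corresponding intervals $I$ are disjoint and $|S_\rho|\le8N\rho$. Adding their contributions proves the lower bound in Eq.~\eqref{eq:law}.

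For an arbitrary resolution $\delta$ we take instead $\rho=C_1\epsilon$. Between $\theta_0$ and $\theta_1$ there is then an interval of length $\epsilon$, adjacent to $\theta_1$, on which $T\le T(\theta_1)+1$. By Eqs.~\eqref{eq:growth} and \eqref{eq:distortion}, the angles within $\kappa\epsilon$ of $\theta_0$ survive at least until $t_\rho+\ln(1/\kappa)/\lambda'-C$. If $\kappa=\kappa(\delta)<1$ is small enough, Eq.~\eqref{eq:split} shows that they satisfy $T>T(\theta_1)+1+(C_1+1)\delta$. We start from any such angle on the side of $\theta_1$ and move toward $\theta_1$ in steps of size $\epsilon$. We reach the first interval in at most $C_1+1$ steps, so one of the steps is uncertain. Different starting angles are different modulo $\epsilon$, and therefore $m_I\ge\kappa\epsilon$. Adding over the intervals gives $f_T\asymp|S_\epsilon|$.

The exits are treated similarly. The exit is constant on each gap of $S$, so $f_e\le C|S_\epsilon|$. Under the additional hypothesis, the limiting arc considered above contains points that leave transversally through two different exits. The same compactness argument then provides two angles in $I$ that leave through different exits before $t_\rho+t_*$. For $\rho=C_1\epsilon$, the Lipschitz bound shows that each of them belongs to a subinterval of $I$ of length $\epsilon$ that does not meet $S$. Stepping from one subinterval to the other gives $m_I\ge\epsilon$, and the proof is complete.

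It follows that all clocks give the upper box dimension of $S$, at every resolution. When $K$ is a horseshoe, $S$ is locally a smooth copy of a dynamically defined Cantor set. Then $|S_\rho|\asymp\rho^{1-D}$, where $D$ is its Hausdorff dimension \cite{palis,pesin}. With the hypothesis on the exits, we obtain
\begin{equation}
f_T(\epsilon,\delta)\asymp(\epsilon/\delta)^{1-D},\qquad d_e=d_t=d_\tau=d_{\mathbf v}=D .
\label{eq:power}
\end{equation}

This is the equality expected in \cite{fernandez2020}, and it does not require perfect clocks. The simulations in that work gave $d_e<d_t$, and also $d_\tau<d_t$ at high speeds, which was attributed to the finite resolution. Under our hypotheses, the resolution and the clock only affect the prefactor, so these differences cannot persist as $\epsilon\to0$. The power law sets in only for $\epsilon\ll\delta$. The fits in \cite{fernandez2020} extend up to $\epsilon=0.1$ with $\delta=0.0075$, which may account for the differences.

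\section{Frame-dependent fractal dimension in three dimensions} \label{sec:5}

The previous proof uses the fact that a segment of initial conditions cannot be stretched without approaching a singularity. In three dimensions, the stretching and the escape can take place in different directions. One clock may then be insensitive to the stretching while another one records it. Scattering through an invariant manifold with its own internal dynamics has been studied in \cite{kovacs}. The competition that we use, between fast stretching and a slow transverse rate, is familiar from nowhere differentiable invariant tori \cite{kaplan}.

We begin with a planar Newtonian system for $\mathbf q=(x,y)$,
\begin{equation}
\mathbf q''=-\nabla W(\mathbf q)+b(\mathbf q)\,\mathbf q'\times\hat{\mathbf z},
\label{eq:planar}
\end{equation}
where primes now denote derivatives with respect to $\tau$. We assume that it has a horseshoe $\Lambda$ at some energy $E_0$. By this we mean a locally maximal hyperbolic set that is the suspension of an irreducible subshift of finite type with positive entropy. We denote by $D>0$ the Hausdorff dimension of its unstable slices, and by $\lambda>0$ an expansion rate for which Eq.~\eqref{eq:growth} holds near $\Lambda$ in the time $\tau$. We also assume that the system is confining: the orbits with energy at most $E_0$ that start at positions visited by $\Lambda$ stay in the interior of a fixed disk $Q$. Examples are given at the end of the section.

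For $\mu>0$, we define a three-dimensional relativistic system by
\begin{equation}
V(x,y,z)=E-c\sqrt{c^2+2\left[E_0-W(x,y)\right]+\mu^2z^2},\qquad \mathbf B=b(x,y)\,\hat{\mathbf z}.
\label{eq:example}
\end{equation}
The radicand is at least $c^2$ at all accessible positions, and away from them we extend $V$ smoothly. The scattering region is $Q\times[-1,1]$, and the particles are launched in all directions from a point $(\mathbf q_0,0)$. The value of $c$ is arbitrary. We prove the following.

\emph{There is a launching point with the following properties for all sufficiently small $\mu$. If $b=0$, then}
\begin{equation}
d_e=d_\tau=0,\qquad d_t\ge D-\mu/\lambda>0 .
\label{eq:A}
\end{equation}
\emph{If $W=0$, then for all $\mathbf v$ outside one plane through the $z$ axis,}
\begin{equation}
d_e=d_\tau=d_t=0,\qquad d_{\mathbf v}\ge D-\mu/\lambda>0 .
\label{eq:B}
\end{equation}

We first obtain the vanishing dimensions. The potential \eqref{eq:example} corresponds to $U=W-E_0-\mu^2z^2/2$, so Eq.~\eqref{eq:newton} separates. The horizontal motion obeys Eq.~\eqref{eq:planar} with energy $E_0-a^2/2$, and it stays inside $Q$. The vertical motion is $z=(a/\mu)\sinh\mu\tau$. The particle thus leaves through the top or the bottom, according to the sign of $a$, at the proper time
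\begin{equation}
\tau_e=\frac1\mu\,{\rm arcsinh}\,\frac{\mu}{|a|} .
\label{eq:taue}
\end{equation}
The fraction of particles with $\tau_e>\tau$ is proportional to $1/\sinh\mu\tau$ at long times, so the decay is exponential. The function \eqref{eq:taue} does not depend on $\phi$, and $|d\tau_e/da|\le1/(\mu|a|)$. Only initial conditions with $|a|\le\epsilon+\epsilon/(\mu\delta)$ can be uncertain, and hence $d_e=d_\tau=0$. If $W=0$, the Lorentz factor depends only on $z$, and
\begin{equation}
t_e=\int_0^1\frac{\gamma(z)\,dz}{\sqrt{a^2+\mu^2z^2}} .
\end{equation}
This function does not depend on $\phi$ either, and $|dt_e/da|\le\gamma(1)\,|d\tau_e/da|$. Therefore $d_t=0$ in that case.

For the lower bounds we only perturb the azimuth. When $b=0$, we have
\begin{equation}
\partial_\phi t_e=-\int_0^{\tau_e}\frac{\nabla W\cdot\partial_\phi\mathbf q}{c^2\gamma}\,d\tau ,
\label{eq:dte}
\end{equation}
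and we must exclude a systematic cancellation in this integral. We do so with the help of one periodic orbit.

The force cannot be parallel to the velocity at all points of $\Lambda$. If it were, every orbit of $\Lambda$ would be a bounded rectilinear motion that stays away from equilibria, and hence it would be periodic. Since periodic orbits are dense in $\Lambda$, there is a periodic orbit $\mathcal O\subset\Lambda$ with a point where $\mathbf q'$ and $\nabla W$ are linearly independent. Let $\boldsymbol\xi(s)$ be the position component of its unstable solution of the linearized equations, which decays as $s\to-\infty$. The linearized conservation of energy reads
\begin{equation}
\mathbf q'\cdot\boldsymbol\xi'+\nabla W\cdot\boldsymbol\xi=0 ,
\label{eq:linenergy}
\end{equation}
and it implies $(\mathbf q'\cdot\boldsymbol\xi)'=-2\nabla W\cdot\boldsymbol\xi$. If $\nabla W\cdot\boldsymbol\xi$ vanished identically, then $\mathbf q'\cdot\boldsymbol\xi$ would be constant, and hence zero. So $\boldsymbol\xi$ would vanish on an interval where $\mathbf q'$ and $\nabla W$ are independent, which is impossible for a nonzero solution. Consequently, the function
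\begin{equation}
\Phi(s)=-\int_{-\infty}^{s}\frac{\nabla W\cdot\boldsymbol\xi}{c^2\gamma_0}\,ds',\qquad
\gamma_0=\sqrt{1+2(E_0-W)/c^2},
\label{eq:Phi}
\end{equation}
evaluated along $\mathcal O$, is not identically zero. We fix $s_*$ with $\Phi(s_*)\ne0$, and we normalize $(\boldsymbol\xi,\boldsymbol\xi')$ to unit length at $s_*$.

The launching point is chosen on $\mathcal O$. Let $\boldsymbol\zeta$ be the position component of the stable solution of the linearized equations. Suppose that $\boldsymbol\zeta=k(s)\,\mathbf q'$ on an interval where $\mathbf q'\ne0$. Then Eq.~\eqref{eq:linenergy}, applied to $\boldsymbol\zeta$, gives $k'=0$. Thus $\boldsymbol\zeta$ would be a constant multiple of $\mathbf q'$ for all times, and it would not decay. We can therefore choose $\mathbf q_0$ on $\mathcal O$ at a point where $\mathbf q'$ and $\boldsymbol\zeta$ are independent. The tangent to the circle of azimuths has zero position component, so this circle crosses the stable manifold of $\mathcal O$ transversally.

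We next select many azimuths, working first at $a=0$. Near that crossing, the azimuths that lie on local stable manifolds of $\Lambda$ form a Cantor set of dimension $D$ \cite{palis}. They are labeled by their itineraries through finitely many disjoint rectangles of a Poincar\'e section. Equations~\eqref{eq:growth} and \eqref{eq:distortion} apply to the planar flow, with $u=|\partial_\phi(\mathbf q,\mathbf q')|$. In particular, the values of $u$ at the end of an initial block of symbols are comparable for all the orbits that share this block.

Given a small $\rho$, we cut each itinerary at the first return for which the largest of these values reaches $1/\rho$. This is the usual Moran cover \cite{pesin}. The resulting blocks $w$ divide the Cantor set into pieces of diameter at most $C\rho$, so their number is
\begin{equation}
N(\rho)\ge\rho^{-D+o(1)} .
\label{eq:count}
\end{equation}
The itineraries of two different pieces separate while $u\le C/\rho$. By Eq.~\eqref{eq:distortion}, the pieces are at least $\rho/C$ apart.

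We continue each block $w$ with a connecting block of bounded length, followed by the itinerary of $\mathcal O$ repeated forever. Let $\phi_w$ be the azimuth with this itinerary. We denote by $\sigma_w$ the time at which its orbit passes the phase $s_*$ on its $m$th turn around $\mathcal O$ after the connecting block, and by $u_w$ the stretching factor at that time. For fixed $m$ we have $u_w\asymp1/\rho$.

As $m\to\infty$, the orbit approaches $\mathcal O$ on any bounded time window around $\sigma_w$. The contraction of the cones makes $\partial_\phi\mathbf q(\sigma_w+s)/u_w$ converge to $\pm\boldsymbol\xi(s_*+s)$ on that window, uniformly in $w$ and $\rho$. By Eq.~\eqref{eq:growth}, the times before $\sigma_w-A$ contribute at most $Ce^{-\lambda A}u_w$ to the integral in Eq.~\eqref{eq:dte}. Thus this integral, taken up to $\sigma_w$ with $\gamma_0$ in place of $\gamma$ and divided by $u_w$, converges uniformly to $\pm\Phi(s_*)$.

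The escaping particles have $a\ne0$, and their planar energy is lower by $a^2/2$. The return maps depend smoothly on $a^2$. By the structural stability of the horseshoe \cite{katokhasselblatt}, there is an azimuth $\phi_w(a)$ with the same itinerary as $\phi_w$. Its orbit is displaced by $O(a^2)$ at each return, uniformly in the itinerary and in the number of the return. This follows from the implicit function theorem in the space of bounded sequences. The direction of the tangent vector also changes by $O(a^2)$, because the cones are contracted. So each return time, and the logarithm of each factor of stretching, changes by $O(a^2)$.

Adding these changes up to the time $\sigma_w+1$, we find that the orbit changes by $O(\sigma_wa^2)$, and that the tangent vector has a relative change of the same order. When $\sigma_wa^2$ is small, the stretching factors are thus comparable to those at $a=0$. The separation argument above then shows that the corresponding azimuths $\phi_w(a)$ are still at least $\rho/C$ apart.

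For a small $s_0>0$, we now consider the initial conditions
\begin{equation}
a\in A_w=\{a:|\tau_e(a)-\sigma_w|\le s_0\},\qquad \phi_w(a)\le\phi\le\phi_w(a)+2\epsilon .
\label{eq:set}
\end{equation}
Replacing $\gamma$ by $\gamma_0$ in Eq.~\eqref{eq:dte} produces an error $O(\mu^2u_w)$, because $|z|\le1$. Replacing the upper limit by $\sigma_w$ produces an error $O(s_0u_w)$. By Eq.~\eqref{eq:distortion}, replacing $\phi$ by $\phi_w(a)$ produces an error $O(\epsilon u_w^2)$, provided that $\epsilon u_w$ is small. Altogether,
\begin{equation}
\frac{\partial_\phi t_e}{u_w}=\pm\Phi(s_*)+o_m(1)+O\!\left(\mu^2+s_0+\epsilon u_w+\sigma_wa^2\right).
\label{eq:key}
\end{equation}
Here the sign depends only on $w$, and $o_m(1)\to0$ as $m\to\infty$. The implied constant is independent of $m$, $w$, $\rho$ and $\mu\le1$.

We fix $m$ large and $\mu$ and $s_0$ small. We then set $\rho=k\epsilon$, with a constant $k$ so large that $\epsilon u_w$ is small and the azimuths $\phi_w(a)$ are more than $2\epsilon$ apart. From now on the constants may depend on these choices. Since $u_w\asymp1/\epsilon$, Eq.~\eqref{eq:growth} shows that $\sigma_w\to\infty$ uniformly as $\epsilon\to0$, and that $\sigma_w\le\ln(1/\epsilon)/\lambda+C$. Equation~\eqref{eq:taue} gives
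\begin{equation}
|a|\le Ce^{-\mu\sigma_w}\ \text{ for }a\in A_w,\qquad |A_w|\ge e^{-\mu\sigma_w}/C\ge\epsilon^{\mu/\lambda}/C .
\end{equation}
In particular, $\sigma_wa^2\to0$. The errors in Eq.~\eqref{eq:key} then add up to less than $|\Phi(s_*)|/2$ for small $\epsilon$.

It follows that $\partial_\phi t_e$ has constant sign on the set \eqref{eq:set}, and that $|\partial_\phi t_e|\ge\delta_1/\epsilon$ there, for a constant $\delta_1>0$. Every initial condition with $a\in A_w$ and $\phi_w(a)\le\phi\le\phi_w(a)+\epsilon$ is therefore uncertain at any resolution $\delta<\delta_1$. These sets are disjoint for different blocks. Using Eq.~\eqref{eq:count}, we conclude that
\begin{equation}
f_{t_e}(\epsilon,\delta)\ge\frac1C\,N(k\epsilon)\,\epsilon^{1+\mu/\lambda}\ge\epsilon^{\,1-D+\mu/\lambda+o(1)} ,
\end{equation}
which proves Eq.~\eqref{eq:A}.

When $W=0$, we take any periodic orbit $\mathcal O\subset\Lambda$ and choose $\mathbf q_0$ as before. Equation~\eqref{eq:linenergy} remains valid, because the magnetic force does no work. Since neither $t_e$ nor the exit height depends on $\phi$, Eq.~\eqref{eq:boost} gives
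\begin{equation}
\partial_\phi t_{\mathbf v}=-\Gamma\,\mathbf v\cdot\partial_\phi\mathbf q(\tau_e)/c^2 .
\end{equation}
The same proof applies with $\Phi(s)=-\Gamma\,\mathbf v\cdot\boldsymbol\xi(s)/c^2$, and the error $O(\mu^2)$ is now absent. As $\boldsymbol\xi$ is a nonzero horizontal field, $\Phi$ can vanish identically only for $\mathbf v$ in one plane through the $z$ axis. This proves Eq.~\eqref{eq:B}.

It remains to exhibit planar systems with the required properties. The first family shows how large the discrepancy can be. Take a surface of curvature $-1$ that is a sphere with three funnels. Its bounded geodesics form a horseshoe, whose unstable dimension $D$ is the dimension of the limit set of the surface. For the symmetric surfaces of this type, $D\to1$ as the three closed geodesics that bound the funnels become short \cite{mcmullen}. The surface has genus zero, so it is conformally a plane domain, with a metric $\omega(x,y)^2(dx^2+dy^2)$. We set $W=E_0-\omega^2/2$ on a compact neighborhood of the bounded geodesics, and we extend $W$ smoothly so that it tends to infinity at large distances. By the Maupertuis principle, these geodesics are orbits of Eq.~\eqref{eq:planar} with $b=0$ and energy $E_0$. Taking $D$ close to one and then $\mu$ small, we arrive at the following conclusion.

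\emph{For every $s<1$ there is a smooth static potential, with exponential decay of the number of particles, for which $d_\tau=0$ and $d_t>s$.}

The other two examples use the theorem that a smooth three-dimensional flow has a horseshoe if it has positive topological entropy on a compact invariant set without equilibria \cite{katok,lian}. Arioli and Zgliczy\'nski gave a computer-assisted proof of chaotic symbolic dynamics for the Newtonian H\'enon-Heiles system, in an interval of energies around $1/6$ \cite{arioli2001,arioli2003}. For $E_0$ slightly below $1/6$ the well is confining. Hence Eq.~\eqref{eq:example} with $W=V_{\rm HH}$ and $b=0$ is an explicit algebraic potential with $d_\tau=0<d_t$.

For the magnetic case, Knauf, Schulz and Siburg proved that suitable fields made of disjoint, rotationally symmetric bumps have a bounded invariant set with positive entropy \cite{knauf}. We modify such a field far from that set, so that it equals a nonzero constant outside a large disk. Outside the disk the orbits are arcs of circles of bounded radius, so the system is confining. Equation~\eqref{eq:B} then shows that the rest frame measures dimension zero, whereas almost every other inertial frame measures a positive dimension, however small its velocity. The exceptional frames allowed in Sec.~\ref{sec:3} do exist.

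\section{Conclusions} \label{sec:6}

The fractal dimension of the escape time function is not a relativistic invariant. In three spatial dimensions it can be zero in proper time and arbitrarily close to one in the rest frame, and it can change under a Lorentz boost. In our examples the trapped set contains a horseshoe, the decay is exponential, and the times of all observers increase at comparable rates. The singularities, which lie on the circle $a=0$, are also the same for all observers. These properties are therefore not enough to guarantee invariance. The uncertainty algorithm also detects the sensitivity of the escape time away from its singularities, and that sensitivity depends on the clock.

Two forms of invariance remain. For arbitrary dynamics, almost all inertial frames measure the same number $d_*$, which is the natural invariant to report. For planar scattering with a hyperbolic saddle and transversal launching, all clocks agree at all resolutions, and the uncertain fraction obeys Eq.~\eqref{eq:law}. This proves, under explicit hypotheses, the invariance proposed in \cite{fernandez2020}, and it extends it to every smooth clock.

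Some questions are left open. We have not verified (H2) and (H3) for the relativistic H\'enon-Heiles system at the parameters of \cite{fernandez2020}, where the evidence for hyperbolicity is numerical and small islands may survive. We do not know whether the invariance can fail in planar nonhyperbolic scattering. Finally, our three-dimensional examples rely on an exact separation of variables, and we do not claim that their whole trapped set is uniformly hyperbolic. It would be interesting to know whether uniform hyperbolicity restores the agreement of all clocks in three dimensions.

\end{document}
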